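\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\e}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BM}{\mathfrak{M}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\convdist}{\stackrel{\mathrm{d}}{\rightarrow}}
\newcommand{\sca}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of the scaling limit of simple maps]{A short proof that simple triangulations and simple quadrangulations converge to the Brownian map}
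\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Addario-Berry and Albenque showed that uniform simple triangulations and uniform simple quadrangulations converge after rescaling to the Brownian map, in the Gromov--Hausdorff--Prokhorov sense. We deduce both statements, by one short argument, from their counterparts for maps with loops and multiple edges. The simple core of such a map converges, but its size is random. Following Stufler, we use Wiener's theorem to replace the law of this size by any law with a limiting density at scale $n^{2/3}$. The new step removes the randomness. A second moment bound shows that erasing the inside of one short cycle from a uniform simple map of size exactly $n$ leaves, up to a small error, a uniform simple map whose size has such a law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

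Here is the theorem to be proved.\footnote{The terminology is fixed in Sections~\ref{sec:notation}, \ref{sec:maps} and~\ref{sec:ghp}.} Call a planar map \emph{simple} if it has neither loops nor multiple edges. Fix $p\in\{3,4\}$, and refer to triangulations and quadrangulations of the sphere as $p$-angulations. Set $c=(3/4)^{1/4}$ if $p=3$ and $c=(3/8)^{1/4}$ if $p=4$.

\begin{thm}[Addario-Berry and Albenque \cite{ABA}]\label{thm:main}
For $n\ge 4$, let $G_n$ be uniformly distributed over the rooted simple $p$-angulations with $n$ vertices. Let $d_n$ be its graph distance and $\mu_n$ the uniform probability measure on its vertices. Then, as $n\to\infty$,
\[
(V(G_n),\,cn^{-1/4}d_n,\,\mu_n)\convdist \BM
\]
for the Gromov--Hausdorff--Prokhorov distance, where $\BM$ is the Brownian map.
\end{thm}

The proof in \cite{ABA} encodes $G_n$ by a labelled tree, using bijections of Poulalhon and Schaeffer and of Fusy. It needs a new invariance principle for the labels, and an analysis of winding numbers to show that labels approximate distances. The limit is then identified with the help of the work of Le Gall \cite{LG13} and Miermont \cite{Mie13}. Our proof uses no trees, labels or geodesics. Its one geometric input is the convergence of unrestricted $p$-angulations, stated as Theorem~\ref{thm:general} below. (For $p=3$ this is more of \cite{LG13} than is used in \cite{ABA}.) The other inputs are classical: exact enumeration formulas, Gnedenko's local limit theorem, Wiener's theorem on translates, and Hall's marriage theorem.

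A large unrestricted map has a giant simple core. The sizes of such cores were studied by Gao and Wormald \cite{GW99} and by Banderier, Flajolet, Schaeffer and Soria \cite{BFSS}. Addario-Berry and Wen \cite{ABW} showed that a quadrangulation is close to its core, and used Theorem~\ref{thm:main} to pass from the core to the whole map. The obstacle in the other direction is that the size of the core fluctuates at order $n^{2/3}$, while Theorem~\ref{thm:main} concerns a fixed size.

Two recent papers overcome this obstacle for other models. Fleurat \cite{Fle} treats irreducible quadrangulations through a Tauberian theorem whose hypothesis is a monotone coupling of maps of consecutive sizes. Such couplings are themselves built from bijections with trees; see also \cite{CS}. The work closest to ours is that of Stufler \cite{Stu}, who treats non-separable maps. He compares the source model and the target model with a third, smaller class, in which both have a core. He then passes between the two core size distributions using the fact that the translates of a stable density span a dense subspace of $L^1(\R)$. This use of Wiener's theorem is the content of our Section~\ref{sec:wiener}, and we claim no novelty for it.

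Stufler lists Theorem~\ref{thm:main} as a potential application of his method, with irreducible maps as the third class. That route calls for the enumeration of irreducible maps, a second core decomposition with its own local limit theorem, and a proof that $G_n$ is close to its irreducible core. The last point requires control of the diameters of linearly many pieces, in a map not yet known to converge. We avoid all of this. No third class appears, and we remove only \emph{one} piece from $G_n$.

\subsection{The Brownian map}\label{sec:bm}
The Brownian map $\BM$ is the quotient of $[0,1]$ by an almost surely continuous random pseudo-metric built from the Brownian snake. It carries the image of Lebesgue measure; see \cite{LG13} or \cite[Section~1.1]{ABA}. Thus $\BM$ is compact and its measure has full support. Besides these two properties, we use only the following theorem.

\begin{thm}[Le Gall \cite{LG13}, Miermont \cite{Mie13}]\label{thm:general}
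Let $Q_N$ be uniformly distributed over the rooted $p$-angulations with $N+2$ vertices, loops and multiple edges being allowed. Let $c'=3^{1/4}$ if $p=3$ and $c'=(9/8)^{1/4}$ if $p=4$. Equip $V(Q_N)$ with $c'N^{-1/4}$ times the graph distance and with the uniform probability measure. As $N\to\infty$, this space converges in distribution to $\BM$ for the Gromov--Hausdorff--Prokhorov distance.
\end{thm}

The version with measures stated here is \cite[Appendix~A1, Theorem~6]{CLG} for $p=3$, and \cite[Theorem~7]{LG19} for $p=4$.

\subsection{Cores and pockets, and an overview of the proof}\label{sec:overview}
The argument has three steps.
\begin{enumerate}
\item[1.] \textbf{One random size.} By Theorem~\ref{thm:general}, a uniform simple map of size $K_n$ converges to $\BM$, where $K_n$ is the size of the core of an unrestricted map. The variable $(K_n-n)/n^{2/3}$ has a stable limit density.
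\item[2.] \textbf{Any random size.} By Wiener's theorem, the stable density can be replaced by an arbitrary probability density.
\item[3.] \textbf{A fixed size.} In a simple map of size $n$, call a cycle of length $p$ a \emph{pocket} if it encloses between $\eps n^{2/3}$ and $2\eps n^{2/3}$ vertices. The number of pockets has mean of order $\eps^{-3/2}$, and variance of at most that order. For small $\eps$, biasing the map by this number therefore hardly changes its law. Under the biased law, emptying a random pocket leaves an \emph{exactly} uniform simple map of random size, to which step~2 applies. Emptying one pocket does not affect the scaling limit.
\end{enumerate}
Step~3 is the new one. Counting submaps by their moments is classical \cite{GW03}, and Fleurat \cite{Fle} removes a pattern of bounded size to compare two map ensembles. The point here is that a piece of size $\eps n^{2/3}$ is small enough to occur many times, and large enough to randomize the size of the map at the scale that step~2 requires.

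\subsection{Outline}
Sections~\ref{sec:maps} and~\ref{sec:ghp} collect what we need about enumeration and about metric spaces. Steps~1 and~2 occupy Sections~\ref{sec:core} and~\ref{sec:wiener}. Section~\ref{sec:pockets} contains the second moment bound, and Section~\ref{sec:proof} completes the proof. The numerical identities we use are checked in Appendix~\ref{sec:constants}.

\subsection{Notation}\label{sec:notation}
Let $\lambda=3$ if $p=3$ and $\lambda=2$ if $p=4$. A $p$-angulation has \emph{size} $n$ if it has $n+2$ vertices. By Euler's formula it then has $\lambda n$ edges and $(\lambda-1)n$ faces. For a map $G$, we write $d_G$ for graph distance, $\diam(G)$ for the diameter, and $\mu_G$ for the uniform probability measure on $V(G)$. For $r>0$ let
\[
\sca{G}_r=(V(G),\,cr^{-1/4}d_G,\,\mu_G),
\]
and write $\sca{G}=\sca{G}_n$ when $G$ has size $n$.

\section{Planar maps and their enumeration}\label{sec:maps}

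Maps are embedded in the sphere and considered up to orientation-preserving homeomorphism. A map is \emph{rooted} by marking an oriented edge, or equivalently a corner. The \emph{root face} lies to the right of the root edge. A rooted map has no nontrivial automorphism, so its edges can be numbered and oriented by a fixed deterministic rule. Recall that quadrangulations are bipartite.

Let $\cM_n$ be the set of rooted $p$-angulations of size $n$. For $n\ge p-2$, let $\cS_n\subset\cM_n$ consist of the simple ones, let $s_n=|\cS_n|$, and let $S_n$ be uniform in $\cS_n$. If $L$ is a random integer, $S_L$ denotes a map which is uniform in $\cS_k$ conditionally on $L=k$. For $k<p-2$ we let $\sca{S_k}$ be a single point.

A \emph{digon} is a rooted map whose root face is bounded by a simple cycle of length two, and whose other faces have degree $p$. Loops and multiple edges are allowed. A single edge also counts as a digon. The ends of the root edge are the \emph{poles}, and the other vertices are \emph{inner}. A digon with $j$ inner vertices has $(\lambda-1)j$ non-root faces. Let $t_j$ be the number of such digons.

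\begin{fact}\label{fact:enum}
All the $t_j$ are positive, and there are positive constants $\rho,\sigma,a,a'$ such that
\[
|\cM_n|\sim(\lambda+1)^{5/2}a\,\rho^{-n}n^{-5/2},\qquad s_n\sim a\,\sigma^{-n}n^{-5/2},\qquad t_n\sim a'\rho^{-n}n^{-5/2}.
\]
Moreover, $Z=\sum_{j\ge0}t_j\rho^j$ satisfies $\sum_{j\ge 0}jt_j\rho^j=Z$ and $\sigma=\rho Z^{\lambda}$.
\end{fact}

This is read off from known formulas in Appendix~\ref{sec:constants}. Let $X_1,X_2,\ldots$ be independent with $\p{X_i=j}=t_j\rho^j/Z$. This law has mean one and charges every $j\ge0$, and $j^{5/2}\p{X_i=j}$ has a positive limit. Gnedenko's local limit theorem \cite[Theorem~4.2.1]{IL} therefore gives
\begin{equation}\label{eq:llt}
\sup_{r\in\mathbb Z}\left|m^{2/3}\,\p{X_1+\dots+X_m=r}-g_0\Big(\frac{r-m}{m^{2/3}}\Big)\right|\to0
\end{equation}
as $m\to\infty$. Here $g_0$ is the density of a stable law of index $3/2$. It is bounded and continuous. Its Fourier transform has modulus $\exp(-b|t|^{3/2})$ for some $b>0$, and so has no zeros.

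\section{Distances between measured metric spaces}\label{sec:ghp}

Let $\rX=(X,d,\mu)$ and $\rX'=(X',d',\mu')$ be compact metric spaces with probability measures. A \emph{correspondence} is a closed set $\cR\subset X\times X'$ that projects onto both factors. Its \emph{distortion} is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in\cR$. The Gromov--Hausdorff--Prokhorov distance $\dghp(\rX,\rX')$ is the infimum of those $\eta>0$ for which some correspondence of distortion at most $2\eta$ has mass at least $1-\eta$ under some coupling of $\mu$ and $\mu'$. It makes the set of isometry classes of such spaces complete and separable \cite[Section~6]{Mie09}.

The diameter is continuous for $\dghp$. Multiplying the metric of $\rX$ by $\theta$ moves $\rX$ by at most $|\theta-1|\diam(\rX)$. Hence convergence in distribution is unaffected when metrics are multiplied by factors that tend to $1$ in probability, and we use this without further comment. In particular, Theorem~\ref{thm:main} is the statement that $\sca{S_n}\convdist\BM$.

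\begin{lem}\label{lem:retract}
Let $(X,d,\mu)$ be finite, let $Y\subset X$, and let $\nu$ be a probability measure on $Y$. Suppose that $\pi:X\to Y$ fixes every point of $Y$ and moves no point by more than $\eps_1$. If $A_1,\ldots,A_r$ is a partition of $Y$ into sets of diameter at most $\eps_2$, then
\[
\dghp\big((X,d,\mu),(Y,d,\nu)\big)\le\eps_1+\eps_2+\sum_{i=1}^r\big|\mu(\pi^{-1}A_i)-\nu(A_i)\big|.
\]
\end{lem}
\begin{proof}
The two points of any pair in the correspondence $\bigcup_i(\pi^{-1}A_i)\times A_i$ are within distance $\eps_1+\eps_2$, so its distortion is at most $2(\eps_1+\eps_2)$. There is a coupling that gives the $i$th block mass at least $\min(\mu(\pi^{-1}A_i),\nu(A_i))$, for every $i$.
\end{proof}

The next lemma is the easy half of a standard criterion; see \cite{ALW}.

\begin{lem}\label{lem:mass}
If $\rX_n\convdist\BM$ then, for every $\eps>0$,
\[
\lim_{\delta\to0}\limsup_{n\to\infty}\p{\text{some closed $\eps$-ball of $\rX_n$ has mass less than }\delta}=0.
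\]
\end{lem}
\begin{proof}
Let $m(\rX,r)$ be the infimum of the masses of the closed $r$-balls of $\rX$. Finitely many balls of radius $r/2$ cover $\BM$. Each has positive mass, and every $r$-ball contains one of them, so $m(\BM,r)>0$ almost surely. The definition of $\dghp$ shows that $m(\rX,r+2\eta)\ge m(\rX',r)-\eta$ whenever $\dghp(\rX,\rX')<\eta$. In a Skorokhod representation we thus have $\liminf_n m(\rX_n,\eps)\ge m(\BM,\eps/2)>0$ almost surely, and the claim follows.
\end{proof}

\section{The simple core of a random map}\label{sec:core}

Throughout this section $N=(\lambda+1)n$, with $N>16$, and $M_n$ is uniform in $\cM_N$. Since $c'=c(\lambda+1)^{1/4}$, Theorem~\ref{thm:general} says that
\begin{equation}\label{eq:input}
\sca{M_n}_n\convdist\BM .
\end{equation}

Take $C\in\cS_k$ and digons $D_1,\ldots,D_{\lambda k}$ with $j_1,\ldots,j_{\lambda k}$ inner vertices. Replace the $i$th oriented edge of $C$ by $D_i$ with its root face removed, so that the root edge of $D_i$ has the same tail and head as the edge it replaces. The result is a $p$-angulation $M$ of size $k+\sum_ij_i$. The images of the $D_i$ in the sphere are the \emph{pieces}. Each piece is an edge, or a closed disc bounded by a $2$-cycle.

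A family of pieces arising in this way is a \emph{decomposition} of $M$. Its \emph{core} is the map obtained by shrinking each piece back to an edge. A decomposition of a map of size $N$ is \emph{admissible} if no piece has more than $N^{3/4}$ inner vertices.

\begin{fact}\label{fact:unique}
A map in $\cM_N$ has at most one admissible decomposition.
\end{fact}
\begin{proof}
In any decomposition, each edge lies in exactly one piece. Two pieces share at most one vertex, because the core is simple. Hence every $2$-cycle lies in a single piece. Also, since $N^{3/4}<N/2$, each piece of an admissible decomposition contains fewer than half of the faces.

Take two admissible decompositions and a piece $D$ of the first. We claim that $D$ lies in a piece $D'$ of the second. This is clear if $D$ is an edge. Otherwise the $2$-cycle $\partial D$ lies in a piece $D'$. This piece is a disc, so it contains one of the two sides of $\partial D$, and by counting faces that side is $D$. By symmetry $D'$ lies in a piece of the first decomposition, which can only be $D$. So $D=D'$.
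\end{proof}

If $M_n$ has an admissible decomposition, let $C_n$ be its core, rooted at a uniformly random oriented edge, and let $K_n$ be the size of $C_n$. Otherwise let $K_n=0$ and let $C_n$ be a single point.

\begin{prop}\label{prop:core}
As $n\to\infty$, $\sca{S_{K_n}}\convdist\BM$.
\end{prop}

The proposition follows from two lemmas. The first is a local limit theorem of the kind found in \cite{GW99,BFSS}. The second is of the kind proved in \cite{ABW,Fle}.

\begin{lem}[The law of the core]\label{lem:law}
\emph{(i)} Given $K_n=k>0$, the map $C_n$ is uniform in $\cS_k$. Given $C_n$, the numbers $Y_1,\ldots,Y_{\lambda k}$ of inner vertices of the pieces are exchangeable.

\emph{(ii)} There is a probability density $g$, whose Fourier transform has no zeros, such that $n^{2/3}\p{K_n=k}\to g(x)$ whenever $n\to\infty$ and $(k-n)/n^{2/3}\to x\in\R$.
\end{lem}

By Scheff\'e's lemma, (ii) implies that $(K_n-n)/n^{2/3}$ converges in distribution. In particular $K_n/n\to1$ in probability.

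\begin{lem}[A map is close to its core]\label{lem:close}
As $n\to\infty$, $\dghp(\sca{M_n}_n,\sca{C_n}_n)\to0$ in probability.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
By \eqref{eq:input} and Lemma~\ref{lem:close}, $\sca{C_n}_n\convdist\BM$. By Lemma~\ref{lem:law}, $C_n$ has the law of $S_{K_n}$ and $K_n/n\to1$ in probability.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:law}}
Consider the maps in $\cM_N$ with an admissible decomposition whose core has size $k$, together with one of the $2\lambda k$ rootings of that core. Choosing such an object is the same as choosing $C\in\cS_k$, a sequence of $\lambda k$ digons, and one of the $2\lambda N$ rootings of the resulting map. The digons must have $N-k$ inner vertices in total and at most $N^{3/4}$ each. This condition is symmetric in the digons and does not involve $C$, which proves (i). The same correspondence, with $\sigma=\rho Z^\lambda$, gives
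\begin{equation}\label{eq:Kn}
\p{K_n=k}=\frac Nk\cdot\frac{s_k\sigma^k}{|\cM_N|\rho^N}\cdot\p{\sum_{i=1}^{\lambda k}X_i=N-k,\ \max_{i\le\lambda k}X_i\le N^{3/4}}.
\end{equation}

Now suppose that $(k-n)/n^{2/3}\to x$. The first factor in \eqref{eq:Kn} tends to $\lambda+1$, and the second tends to $1$ by Fact~\ref{fact:enum}. By \eqref{eq:llt}, dropping the condition on the maximum changes the third factor by at most
\[
\lambda k\,\p{X_1>N^{3/4}}\sup_r\p{X_2+\dots+X_{\lambda k}=r}=O(n\cdot n^{-9/8}\cdot n^{-2/3})=o(n^{-2/3}).
\]
Since $(N-k)-\lambda k=(\lambda+1)(n-k)$, another application of \eqref{eq:llt} yields (ii) with $g(x)=\alpha g_0(-\alpha x)$, where $\alpha=(\lambda+1)\lambda^{-2/3}$. \qed

\subsection{Proof of Lemma~\ref{lem:close}}
Suppose $K_n=k>0$, and measure distances in $\sca{M_n}_n$. A path can enter or leave a piece only through its poles, and the poles are adjacent in both $M_n$ and $C_n$. So $d_{C_n}$ is the restriction of $d_{M_n}$. We shall apply Lemma~\ref{lem:retract} with $Y=V(C_n)$ and $\nu=\mu_{C_n}$.

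The graph $C_n$ is simple and planar, and it is bipartite if $p=4$. By Euler's formula, a set of its edges with $\ell$ endpoints in total has at most $\lambda\ell$ elements. By Hall's theorem we can therefore choose an endpoint $v_i$ of the $i$th edge, for each $i$, so that no vertex is chosen more than $\lambda$ times.\footnote{Schnyder's $3$-orientations are used for a similar purpose in \cite{ABA}. The use of exchangeability below follows \cite{ABW}. The idea of bounding the diameters of the pieces from the convergence of $M_n$ alone appears in \cite{Fle}.} Make this choice as a function of $C_n$ only. Let $\pi$ fix $V(C_n)$ and send the inner vertices of the $i$th piece to $v_i$.

Fix $\eps,\delta>0$. Let $E_n$ be the event that $K_n\ge n/2$ and that every closed $\eps$-ball of $\sca{M_n}_n$ has mass at least $\delta$.

\smallskip
\noindent\emph{Displacement.} Suppose an inner vertex of a piece is at distance more than $\eps$ from both poles. Its $\eps$-ball then consists of inner vertices of that piece, and has mass at most $N^{-1/4}$. For large $n$ this is impossible on $E_n$. So, on $E_n$ and for large $n$, the map $\pi$ moves no vertex by more than $\eps+cn^{-1/4}\le2\eps$.

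\smallskip
\noindent\emph{Partition.} As a function of $C_n$ only, choose a maximal set of $r$ vertices of $C_n$ at mutual distances greater than $2\eps$. Assigning each vertex of $C_n$ to a nearest one gives a partition $A_1,\ldots,A_r$ into sets of diameter at most $4\eps$. The $\eps$-balls of $\sca{M_n}_n$ around the chosen vertices are disjoint, so $r\le1/\delta$ on $E_n$.

\smallskip
\noindent\emph{Masses.} Condition on $C_n$, fix $A\subset V(C_n)$, and let $I=\{i:v_i\in A\}$. Then
\[
(N+2)\,\mu_{M_n}(\pi^{-1}A)=|A|+\sum_{i\in I}Y_i .
\]
There are $\lambda k$ edges and $k+2$ vertices, and each vertex is chosen at most $\lambda$ times, so $\lambda(|A|-2)\le|I|\le\lambda|A|$. Each $Y_i$ has mean $(N-k)/(\lambda k)$. The right side above therefore has mean between $(|A|-2)N/k$ and $|A|N/k$. The $Y_i$ are exchangeable with a constant sum, so their covariances are not positive, and the variance of the right side is at most $\e\sum_iY_i^2\le N^{7/4}$. Hence
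\begin{equation}\label{eq:masses}
\e\Big[\big|\mu_{M_n}(\pi^{-1}A)-\mu_{C_n}(A)\big|\ \Big|\ C_n\Big]\le\frac2k+N^{-1/8}.
\end{equation}

The event $\{K_n\ge n/2,\ r\le1/\delta\}$ is determined by $C_n$ and contains $E_n$. So \eqref{eq:masses} shows that $\mathbf 1_{E_n}\sum_{i\le r}|\mu_{M_n}(\pi^{-1}A_i)-\mu_{C_n}(A_i)|$ tends to zero in mean. Lemma~\ref{lem:retract} now gives
\[
\limsup_{n\to\infty}\p{\dghp(\sca{M_n}_n,\sca{C_n}_n)>7\eps}\le\limsup_{n\to\infty}\p{E_n^c}.
\]
The right side tends to zero with $\delta$, by \eqref{eq:input}, Lemma~\ref{lem:mass} and Lemma~\ref{lem:law}(ii). \qed

\section{Convergence at other random sizes}\label{sec:wiener}

For a random integer $L$, define a probability density on $\R$ by
\[
\varphi_{L,n}(x)=n^{2/3}\,\p{L=n+\lfloor xn^{2/3}\rfloor}.
\]

\begin{prop}\label{prop:window}
Let $(L_n)$ be random integers such that $\varphi_{L_n,n}$ converges almost everywhere to a probability density $\psi$. Then $\sca{S_{L_n}}\convdist\BM$.
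\end{prop}

The argument is Stufler's \cite{Stu}. It rests on Wiener's theorem \cite[Theorem~9.5]{Rud}: \emph{if the Fourier transform of $g\in L^1(\R)$ has no zeros, then the translates of $g$ span a dense subspace of $L^1(\R)$.}

\begin{proof}
Fix a bounded continuous function $F$ on the space of Section~\ref{sec:ghp}. Set
\[
h(k)=\e F(\sca{S_k})-\e F(\BM),\qquad H_n(x)=h(n+\lfloor xn^{2/3}\rfloor).
\]
Then $\e h(L)=\int\varphi_{L,n}H_n$ for every random integer $L$. The functions $H_n$ are uniformly bounded, so
\[
\Lambda=\Big\{\varphi\in L^1(\R):\int\varphi H_n\to0\Big\}
\]
is a closed linear subspace of $L^1(\R)$.

Fix $y\in\R$ and let $n'=n+\lfloor yn^{2/3}\rfloor$. By Lemma~\ref{lem:law}(ii), $\varphi_{K_{n'},n}$ converges to $g(\cdot-y)$ pointwise, and hence in $L^1$ by Scheff\'e's lemma. By Proposition~\ref{prop:core}, $\e h(K_{n'})\to0$. It follows that $g(\cdot-y)\in\Lambda$. As $y$ is arbitrary, Wiener's theorem gives $\Lambda=L^1(\R)$. Finally $\varphi_{L_n,n}\to\psi$ in $L^1$, again by Scheff\'e's lemma, so $\e h(L_n)=\int\psi H_n+o(1)\to0$.
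\end{proof}

The following crude consequence is the only diameter bound we need.

\begin{cor}\label{cor:diam}
As $m\to\infty$, $\sum_{k=m}^{3m}\p{\diam(S_k)>k^{1/3}}=o(m)$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:window} with $L_n$ uniform on $I_n=\{n,\ldots,n+\lfloor n^{2/3}\rfloor\}$. The variables $L_n^{-1/4}\diam(S_{L_n})$ are then tight, so the average of $\p{\diam(S_k)>k^{1/3}}$ over $k\in I_n$ tends to zero. For large $m$, the set $\{m,\ldots,3m\}$ is covered by disjoint intervals of the form $I_n$ contained in $[m,4m]$. Sum over these intervals.
\end{proof}

\section{Pockets in simple maps}\label{sec:pockets}

Let $S\in\cS_n$. A \emph{$p$-cycle} is a simple cycle of length $p$, with no marked vertex or direction. Every face of $S$ is bounded by a $p$-cycle. A $p$-cycle has no \emph{chord}, that is, no further edge joining two of its vertices. This holds because $S$ is simple and, if $p=4$, bipartite.

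The \emph{outside} of a $p$-cycle $\gamma$ is the component of its complement in the sphere that contains the root face. The other component is its \emph{inside}. Suppose $j$ vertices lie inside $\gamma$. Erasing everything inside $\gamma$ leaves a map $R\in\cS_{n-j}$ with a marked non-root face $f$. Erasing everything outside leaves a simple $p$-angulation $T$ with $j+p$ vertices. We root $T$ on $\gamma$, at an edge determined by $(R,f)$, so that the erased region is its root face. We call $T$ the \emph{filling} of $\gamma$.

\begin{fact}\label{fact:cut}
The map $(S,\gamma)\mapsto(R,f,T)$ is a bijection from the pairs with $S\in\cS_n$ and $j$ vertices inside $\gamma$, onto the triples with $R\in\cS_{n-j}$, $f$ a non-root face of $R$, and $T\in\cS_{j+p-2}$. Moreover, $d_R$ is the restriction of $d_S$.
\end{fact}
\begin{proof}
The inverse glues $T$ into $f$. This creates no multiple edge, because the boundary of the root face of $T$ has no chord. For the same reason, an excursion of a path through the inside of $\gamma$ has at least two edges. It can be replaced by a path along $\gamma$ with at most two edges.
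\end{proof}

Fix $\eps\in(0,1)$, and let $J$ be the set of integers in $[\eps n^{2/3},2\eps n^{2/3}]$. A \emph{pocket} is a $p$-cycle with $j$ vertices inside, for some $j\in J$. Let $W_n$ be the number of pockets of $S_n$. Below, $\kappa$ denotes a positive constant that depends only on $p$ and may change from line to line. All $o(1)$ terms are for fixed $\eps$.

\begin{prop}\label{prop:variance}
We have $\limsup_{n\to\infty}\mathbf{Var}(W_n)/(\e W_n)^2\le\kappa\eps^{3/2}$.
\end{prop}

Before the proof we describe how two pockets can meet. Say that two $4$-cycles \emph{cross} if their union consists of four internally disjoint paths of length two between the same two vertices, and these paths belong alternately, in cyclic order, to one cycle and to the other.

\begin{lem}\label{lem:cases}
Let $\gamma,\gamma'$ be $p$-cycles of $S$. Then either their insides are disjoint, or their insides are nested, or $p=4$ and the cycles cross.
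\end{lem}
\begin{proof}
If $\gamma'$ avoids the inside of $\gamma$, then the inside of $\gamma$ lies on one side of $\gamma'$, and the insides are disjoint or nested. If $\gamma'$ avoids the outside of $\gamma$, then the outside of $\gamma$ lies on one side of $\gamma'$. This is the side containing the root face, so the insides are nested.

Otherwise $\gamma'$ contains one arc through the inside of $\gamma$ and one through the outside, each joining two distinct vertices of $\gamma$. As $\gamma$ has no chord, each arc has at least two edges. So $p=4$, both arcs have exactly two edges, and together they form $\gamma'$. Their common endpoints are opposite on $\gamma$, since $S$ is bipartite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variance}]
Let $b_j=s_{j+p-2}$ be the number of fillings with $j$ vertices inside, and let $\beta_j=b_j\sigma^j$. Let $u_i=s_{n-i}\big((\lambda-1)(n-i)-1\big)$ be the number of pairs $(R,f)$ with $R\in\cS_{n-i}$. By Fact~\ref{fact:enum}, $\beta_j\sim\kappa j^{-5/2}$ and, uniformly over $0\le i\le4n^{2/3}$,
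\begin{equation}\label{eq:u}
u_i/s_n=(1+o(1))(\lambda-1)n\,\sigma^i .
\end{equation}
Set $\omega=(\lambda-1)n\sum_{j\in J}\beta_j$, so that $\omega\to\kappa\eps^{-3/2}$. By Fact~\ref{fact:cut},
\begin{equation}\label{eq:mean}
\e W_n=\sum_{j\in J}\frac{u_jb_j}{s_n}=(1+o(1))\,\omega .
\end{equation}
We next bound the expected number of ordered pairs $(\gamma,\gamma')$ of distinct pockets, in each case of Lemma~\ref{lem:cases}. Write $j$ and $j'$ for the numbers of vertices inside $\gamma$ and $\gamma'$.

\smallskip
\noindent\emph{Disjoint pairs.} Apply Fact~\ref{fact:cut} to $\gamma'$ and then to $\gamma$. There are at most $(\lambda-1)n$ choices for the first marked face, so these pairs contribute at most
\[
\sum_{j,j'\in J}\frac{u_{j+j'}}{s_n}\,(\lambda-1)n\,b_jb_{j'}=(1+o(1))\,\omega^2 .
\]

\smallskip
\noindent\emph{Nested pairs.} By symmetry suppose that $\gamma'$ is the inner cycle, and let $i=j-j'$. Apply Fact~\ref{fact:cut} to $\gamma'$ and then to $\gamma$, which now has $i$ vertices inside. The first marked face is one of the at most $2i+1$ faces inside $\gamma$. These pairs contribute at most
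\[
2\sum_{j'\in J}\ \sum_{i\ge0:\,i+j'\in J}\frac{u_{i+j'}}{s_n}\,(2i+1)\,b_ib_{j'}\le(2+o(1))\,\omega\sum_{i\ge0}(2i+1)\beta_i\le\kappa\omega .
\]

\smallskip
\noindent\emph{Crossing pairs.} The four paths cut the sphere into four regions, each bounded by a $4$-cycle. One region contains the root face. The other three lie inside $\gamma$ only, inside both cycles, and inside $\gamma'$ only. Let them contain $i_1$, $i_2$ and $i_3$ vertices, so that $j=i_1+i_2+1$ and $j'=i_2+i_3+1$. Erasing these three regions and the two paths between them leaves a pair $(R,f)$, where $R$ has size $n-(i_1+i_2+i_3+2)$.

The triple $(S,\gamma,\gamma')$ can be recovered from $(R,f)$, the three fillings, and the one vertex of $f$ that is not on $\gamma'$. By \eqref{eq:u}, these pairs contribute at most
\[
\kappa n\sum_{j\in J}\Big(\sum_{i_1+i_2=j-1}\beta_{i_1}\beta_{i_2}\Big)\sum_{i_3\ge0}\beta_{i_3}\le\kappa n\sum_{j\in J}j^{-5/2}\le\kappa\omega .
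\]
For the first inequality, note that $(\beta_i)$ is summable and that $i_1$ or $i_2$ is at least $(j-1)/2$.

\smallskip
Altogether $\e[W_n(W_n-1)]\le(1+o(1))\omega^2+\kappa\omega$. With \eqref{eq:mean}, this gives $\mathbf{Var}(W_n)\le o(\omega^2)+\kappa\omega$, and the proposition follows.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\eps\in(0,1)$. Let $(\hat S_n,\gamma)$ be uniform among all pairs consisting of a map in $\cS_n$ and one of its pockets. The law of $\hat S_n$ is that of $S_n$ biased by $W_n$. By Proposition~\ref{prop:variance} and the Cauchy--Schwarz inequality, every $F$ with $|F|\le1$ satisfies
\begin{equation}\label{eq:tv}
\limsup_{n\to\infty}\big|\e F(\sca{S_n})-\e F(\sca{\hat S_n})\big|\le\limsup_{n\to\infty}\e\Big|\frac{W_n}{\e W_n}-1\Big|\le\kappa\eps^{3/4}.
\end{equation}
We claim that $\sca{\hat S_n}\convdist\BM$. As $\eps$ is arbitrary, \eqref{eq:tv} will then give $\sca{S_n}\convdist\BM$, which is the theorem.

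Let $\Delta_n$ be the number of vertices inside $\gamma$, and let $(R_n,f,T_n)$ be the triple given by Fact~\ref{fact:cut}. All maps in $\cS_{n-j}$ have the same number of faces. So, given $\Delta_n=j$, the map $R_n$ is uniform in $\cS_{n-j}$ and $T_n$ is uniform in $\cS_{j+p-2}$. By \eqref{eq:u} and \eqref{eq:mean}, uniformly over $j\in J$,
\begin{equation}\label{eq:Delta}
\p{\Delta_n=j}=\frac{u_jb_j}{s_n\e W_n}=(1+o(1))\frac{j^{-5/2}}{\sum_{i\in J}i^{-5/2}} .
\end{equation}
Thus $L_n=n-\Delta_n$ satisfies the hypothesis of Proposition~\ref{prop:window}, with $\psi(x)$ proportional to $|x|^{-5/2}$ on $[-2\eps,-\eps]$ and zero elsewhere. Since $L_n/n\to1$, we obtain
\begin{equation}\label{eq:R}
\sca{R_n}_n\convdist\BM .
\end{equation}

It remains to put the filling back. Let $m=\lceil\eps n^{2/3}\rceil$. For large $n$, the size of $T_n$ lies in $[m,3m]$, and by \eqref{eq:Delta} it takes each value with probability $O(1/m)$. By Corollary~\ref{cor:diam}, with probability tending to one,
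\[
\diam(T_n)\le(3m)^{1/3}=O(n^{2/9})=o(n^{1/4}).
\]
By Fact~\ref{fact:cut}, $V(R_n)$ is a metric subspace of $V(\hat S_n)$. Let $\pi$ fix $V(R_n)$ and send all vertices inside $\gamma$ to one vertex $v$ of $\gamma$. The image of $\mu_{\hat S_n}$ under $\pi$ is $(1-\theta)\mu_{R_n}+\theta\delta_v$, where $\theta=\Delta_n/(n+2)$. Lemma~\ref{lem:retract}, with the partition into singletons, gives
\[
\dghp\big(\sca{\hat S_n},\sca{R_n}_n\big)\le cn^{-1/4}\diam(T_n)+\frac{2\Delta_n}{n+2}.
\]
The right side tends to zero in probability. Together with \eqref{eq:R}, this proves the claim, and with it the theorem for both $p=3$ and $p=4$. \qed

\appendix

\section{The constants}\label{sec:constants}

We verify Fact~\ref{fact:enum}. For triangulations,
\[
s_n=\frac{2\,(4n-3)!}{n!\,(3n-1)!},\qquad|\cM_n|=\frac{2^{2n+1}(3n)!!}{(n+2)!\,n!!},\qquad t_n=\frac{3\cdot4^n\,(3n-1)!!}{n!\,(n+3)!!}.
\]
The first formula is Tutte's \cite{Tut62}. The other two are cases of a formula of Krikun \cite{Kri}; see \cite[Section~2.1]{CLG}.

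Rooted quadrangulations of size $n$ correspond to rooted maps with $n$ edges, and the simple ones correspond to non-separable maps. Opening the root edge into a face of degree two turns a rooted quadrangulation into a digon, bijectively. So for quadrangulations, Tutte's formulas \cite{Tut63} give $t_0=1$ and
\[
s_n=\frac{2\,(3n-3)!}{n!\,(2n-1)!},\qquad|\cM_n|=t_n=\frac{2\cdot3^n\,(2n)!}{n!\,(n+2)!}.
\]
Stirling's formula yields the asymptotics in Fact~\ref{fact:enum}, with the following values.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c|c}
p&\rho&\sigma&\lim n^{5/2}\rho^n|\cM_n|&\lim n^{5/2}\sigma^ns_n&Z\\\hline
3&1/(12\sqrt3)&27/256&\sqrt{6/\pi}&4^{-5/2}\sqrt{6/\pi}&3\sqrt3/4\\
4&1/12&4/27&2/\sqrt\pi&3^{-5/2}\cdot2/\sqrt\pi&4/3
\end{array}
\]
The last column comes from the known parametrizations of $D(z)=\sum_jt_jz^j$ (see \cite[Section~1.1]{Bud} for $p=3$ and \cite{Tut63} for $p=4$):
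\begin{align*}
p=3:&\qquad z=h(1+8h)^{-3/2},&D(z)&=(1-h)(1+8h)^{1/2},\\
p=4:&\qquad z=h(1+3h)^{-2},&D(z)&=(1-h)(1+3h).
\end{align*}
In both cases $z$ increases from $0$ to $\rho$ as $h$ increases from $0$ to $1/(\lambda+1)$. This gives the values of $Z=D(\rho)$, and the identity $\sigma=\rho Z^\lambda$ can be read from the table. Logarithmic differentiation gives $zD'(z)/D(z)=\lambda h/(1-h)$ in both cases. This tends to $1$ as $z\uparrow\rho$, so $\sum_jjt_j\rho^j=Z$ by monotone convergence.

\end{document}
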